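\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal H}

\begin{document}
\begin{center}\LARGE
The Hilbert--Schmidt hierarchy in arbitrary dimension: explicit solutions and loss of compactness
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\bf Abstract}\end{center}

Odzijewicz and Dobrogowska constructed a Hamiltonian hierarchy on the upper triangular Hilbert--Schmidt operators and integrated its basic cubic equation in dimensions $N=2,3,4$. We solve this equation for every $N\le\infty$ and all initial data, by means of one scalar linear integral equation with an explicit symmetric kernel. For $N=\infty$ we determine exactly when non-precompact orbits exist and when they are generic. We also show that less than half of the conserved squared norm can escape irreversibly to infinitely high modes, and that one half is optimal.

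\section{Introduction}

Let $\mathfrak g$ be a Banach Lie algebra with a predual $\mathfrak g_*$ invariant under the coadjoint action. The bracket $\{f,g\}(\rho)=\langle\rho,[df,dg]\rangle$ makes $\mathfrak g_*$ a Banach Lie--Poisson space \cite{OR}. Odzijewicz and Dobrogowska \cite{OD} gave the space ${\cal L}^2_+$ of strictly upper triangular Hilbert--Schmidt operators a family of such brackets, and derived a hierarchy of commuting flows by Magri's method \cite{Ma}. From it they singled out the equation
\begin{equation}\label{E}
\frac12\frac{dz}{dt}=(D-ia)\Big((1+\|z\|^2)z-(z^\top z)\bar z\Big).
\end{equation}
Here $a\in\mathbb R$, the operator $D$ is skew-symmetric and Hilbert--Schmidt on a real separable Hilbert space $\HH$ of dimension $N\le\infty$, and $z\in\HH^{\mathbb C}$. The form $v^\top w$ is the bilinear extension of the scalar product. In Section 4 of \cite{OD}, equation (\ref{E}) is integrated for $N=2,3,4$.

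Later work treats deformations of the case $N=3$ \cite{DO}, the integrals of related finite dimensional systems \cite{DR,PY}, and rank one solutions of a similar hierarchy \cite{GT1}. We know of no earlier solution of (\ref{E}), or description of its orbits, for $N=\infty$. Our main results are Propositions \ref{formula} and \ref{main}.

In Section 2 we recall the hierarchy and linearize all its flows, for all deformation parameters. This is an application of the classical factorization method \cite{RS}; see \cite{GT2} for the Banach setting.

In Section 3 we solve (\ref{E}) for every $N\le\infty$, with no condition on the data, by formula (\ref{sol}). It uses a transformation kernel of Gelfand--Levitan type \cite{GL}. The link between constrained harmonic motion and inverse spectral theory goes back to \cite{Mo,DLT}. We also identify (\ref{E}) with a real form of the complex Neumann system. For finite $N$ the classical theory \cite{Mo,Mu} then gives quadratures of genus at most $\lfloor(N-1)/2\rfloor$, as for the Gaudin models of \cite{Y}.

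Section 4 concerns $N=\infty$. We prove the following.
\begin{itemize}
\item Non-precompact orbits exist if and only if $a\ne0$ and $D$ has infinite rank.
\item In that case they are generic if $\dim\ker D=1$, and precompact orbits are generic otherwise.
\item Any fraction of $\|z\|^2$ below $1/2$ can be lost irreversibly to infinitely high modes, and $1/2$ cannot.
\end{itemize}
Transfer to high modes is known in other Hamiltonian systems \cite{GG,BG}. For the cubic Szeg\H{o} equation it affects higher norms, while orbits remain precompact in the conserved norm \cite{GG}. Here compactness fails in the conserved norm itself.

\section{The hierarchy on ${\cal L}^2_+$ and its linearization}

We recall the definitions from Sections 2 and 3 of \cite{OD}. For a real sequence $(a_i)_{i\ge0}$ with $\sum|1-a_i|<\infty$, put $\alpha_{ij}=a_i\cdots a_{j-1}$, $\eta_\alpha=\operatorname{diag}(\alpha_{i\infty})$ and $\delta_\alpha=\operatorname{diag}(\alpha_{0i})$. The operators $e_{ij}=|j\rangle\langle i|-\alpha_{ij}|i\rangle\langle j|$, $i<j$, span a Lie algebra ${\cal A}^2_\alpha$. The bracket on ${\cal L}^2_+$ and its Casimirs are
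\begin{gather*}
\{f,g\}_\alpha(\rho)=\Tr\rho\,[df,dg],\qquad df=\sum_{i<j}\frac{\partial f}{\partial\rho_{ij}}e_{ij},\\
I^k_\alpha=\Tr\big(\alpha_{0\infty}\rho^2-\rho\eta_\alpha\rho^\top\delta_\alpha-\eta_\alpha\rho^\top\delta_\alpha\rho+\eta_\alpha(\rho^\top)^2\delta_\alpha\big)^k .
\end{gather*}
A second such sequence $(b_i)$ forms a pencil with $(a_i)$ when
\begin{equation}\label{pencil}
(a_i-b_i)\,a_{i+1}\cdots a_{j-1}\,(a_j-b_j)=0\qquad(i<j).
\end{equation}
The hierarchy consists of the equations $\dot\rho_{ij}=\{\rho_{ij},h\}_\alpha$, where $h$ is a finite linear combination of the Casimirs of the sequences $pa_i+(1-p)b_i$.

Suppose first that $a_m=b_m=0$ for some $m$. The operator whose powers define $I^k$ is then block triangular, and its diagonal blocks involve only the $\rho_{ij}$ with $i\le m<j$. The corresponding $e_{ij}$ span an abelian ideal. So these coordinates are constant, and the vector field depends on them alone. Every solution is therefore affine in $t$.

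Otherwise (\ref{pencil}) gives an index $m$ such that $a_i=b_i\ne0$ for all $i\ne m$. Put $s=a_m$. Let $\mathfrak g$ and $\eta$ be the algebra and the diagonal operator obtained on replacing $a_m$ by $1$. Write
$$\rho-\eta\rho^\top\eta^{-1}=K+X\in\mathfrak g,$$
where $K$ and $X$ are the diagonal and off-diagonal blocks for the splitting $\{i\le m\}\cup\{i>m\}$. The Casimir $I^k$ of the sequence with $m$-th term $c$ is a constant multiple of $\Tr(X+\sqrt c\,K)^{2k}$. Hence $h=\sum c_{kj}H_{kj}$, where $H_{kj}$ is the coefficient of $\zeta^{2j}$ in $\frac1{4k}\Tr L^{2k}$ and $L=X+\zeta K$. Define
$${\cal F}(\zeta,t)=\sum c_{kj}\big(\zeta^{1-2j}-s\zeta^{-1-2j}\big)L(\zeta,t)^{2k-1}.$$

\begin{prop}
As long as the solution exists, $K$ is constant, the block Toeplitz operator $T_t$ with symbol $\exp(t{\cal F}(\zeta,0))$, $|\zeta|=1$, is invertible, and
$$X(t)=S_t^{-1}X(0)S_t,\qquad S_t:=(T_t^{-1})_{00}.$$
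\end{prop}
\begin{proof}
We have $\Tr\rho x=\frac12\Tr(K+X)x$ for $x\in\mathfrak g$. The bracket of ${\cal A}^2_\alpha$ is that of $\mathfrak g$, with the commutator of two off-diagonal elements multiplied by $s$. So, if $h_K,h_X$ are the blocks of $dh$,
$$\dot K=[h_K,K]+[h_X,X],\qquad \dot X=[h_K,X]+s[h_X,K].$$
Write $L^{2k-1}=\sum\zeta^lY_l$, so that $[Y_l,X]+[Y_{l-1},K]=0$. For $h=H_{kj}$ we have $h_K=Y_{2j-1}$ and $h_X=Y_{2j}$. Thus $\dot K=0$ and $\dot X=[Y_{2j-1}-sY_{2j+1},X]$.

Split ${\cal F}={\cal F}_++{\cal F}_-$ into nonnegative and negative powers of $\zeta$. Since $[{\cal F},L]=0$, the equations read $\dot L=\pm[{\cal F}_\pm,L]$. Solve $\dot g_\pm=\pm{\cal F}_\pm g_\pm$ with $g_\pm=1$ at $t=0$. Then $L(t)=g_\pm L(0)g_\pm^{-1}$ and $g_-^{-1}g_+=\exp(t{\cal F}(\zeta,0))$. The factors $g_\pm^{\pm1}$ and their inverses are holomorphic inside and outside the circle respectively, and $g_-=1$ at $\zeta=\infty$. Hence $T_t^{-1}=T(g_+^{-1})T(g_-)$, whose corner entry is $g_+^{-1}|_{\zeta=0}$.
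\end{proof}

Equation (\ref{E}) arises for $a_i\equiv1$ and $m=1$. Then $K$ consists of $a=\rho_{01}$ and $D$, and $X$ is given by $z=(\rho_{0j}+i\rho_{1j})_{j\ge2}$. The other notation of this section is not used again.

\section{Solution of the cubic equation in arbitrary dimension}

In this section $D$ may be any bounded skew-symmetric operator. The antilinear operator $Mw=(ia-D)\bar w$ satisfies
\begin{equation}\label{M}
M^2=E:=a^2+D^2,\qquad (Mv)^\top w=-\overline{v^\top Mw}.
\end{equation}
In particular $w^\top Mw\in i\mathbb R$. Also $\bar w^\top Mw=ia\,\overline{w^\top w}$. So the equation
\begin{equation}\label{w}
w'=(w^\top w)Mw
\end{equation}
conserves $\|w\|$ and $|w^\top w|$, and its solutions are global. It is invariant under the unitary group $e^{t(D-ia)}$.

Let $\gamma^2=z(0)^\top z(0)$ and $\Omega=2(1+\|z(0)\|^2)(D-ia)$. If $\gamma=0$, then $z(t)=e^{t\Omega}z(0)$. Otherwise
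\begin{equation}\label{zw}
z(t)=\gamma\,e^{t\Omega}w(2|\gamma|^2t),\qquad w(0)=z(0)/\gamma .
\end{equation}
Write $w^\top w=e^{2i\theta}$ with $\theta(0)=0$, and put $\psi=e^{-i\theta}w$, $q=\theta'$. Then (\ref{w}) is equivalent to
\begin{equation}\label{psi}
\psi'=M\psi-iq\psi,\qquad\psi^\top\psi=1,\qquad q\ \text{real}.
\end{equation}
These equations force $q=-i\psi^\top M\psi$.

For $u$ outside the spectrum of $E$ define
$$P=\psi^\top(u-E)^{-1}\psi,\quad \tilde P=\bar\psi^\top(u-E)^{-1}\bar\psi,\quad Z=-i\psi^\top(u-E)^{-1}M\psi .$$
For real $u$ we have $\tilde P=\bar P$, and $Z$ is real. From (\ref{M}) and (\ref{psi}),
\begin{equation}\label{PZ}
P'=2iZ-2iqP,\qquad Z'=-iu(P-\tilde P).
\end{equation}
Consequently
\begin{equation}\label{F}
F(u):=uP\tilde P-Z^2
\end{equation}
does not depend on $t$. Evaluate $P,\tilde P,Z,F$ at $t=0$ and $u=p^2$, and set
\begin{equation}\label{k}
\hat k(p)=\frac{2Z-ip(P-\tilde P)}{p(P+\tilde P)+2\sqrt F},\qquad k(s)=\frac1{2\pi i}\oint e^{ps}\hat k(p)\,dp .
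\end{equation}
Here $\sqrt F\sim1/p$ at infinity, and the contour is a large circle. The function $\hat k$ is holomorphic and $O(1/p)$ at infinity, and real for real $p$. So $k$ is entire, real on $\mathbb R$, and has Laplace transform $\hat k$. Finally let
$$\phi(s)=e^{sM}w(0)=\cosh(s\sqrt E)\,w(0)+\frac{\sinh(s\sqrt E)}{\sqrt E}Mw(0).$$

\begin{prop}\label{formula}
Let $N\le\infty$. For every real $t$ the linear equation
\begin{equation}\label{GL}
g(t,s)+i\int_{-s}^tk(s+r)g(t,r)\,dr=-ik(t+s),\qquad|s|\le|t|,
\end{equation}
has a unique continuous solution. The solution of (\ref{E}) with $\gamma\neq0$ is given by (\ref{zw}) and
\begin{equation}\label{sol}
w(t)=\frac{\displaystyle\phi(t)+\int_{-t}^tg(t,s)\phi(s)\,ds}{\displaystyle1+\int_{-t}^tg(t,s)\,ds}.
\end{equation}
The denominator has modulus one, and $w$ extends to a meromorphic function of $t\in\mathbb C$.
\end{prop}
\begin{proof}
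After rescaling $s$ by $t$, the operator in (\ref{GL}) is $1+iK_t$, where
$$(K_tf)(x)=t\int_{-x}^1k(t(x+y))f(y)\,dy .$$
For real $t$, $K_t$ is self-adjoint on $L^2(-1,1)$, so $1+iK_t$ is injective. On $C^1[-1,1]$ it is compact and entire in $t$. By the analytic Fredholm theorem, $(1+iK_t)^{-1}$ is meromorphic in $t$, without real poles. By analyticity it suffices to prove the remaining assertions for $t>0$.

Put $q=-2\Im g(t,t)$. Differentiate (\ref{GL}) in $t$, differentiate its conjugate in $s$, integrate by parts in the latter, and add. The function $\partial_tg+\partial_s\bar g$ then solves (\ref{GL}) with the right side multiplied by $-iq$. By uniqueness, and by (\ref{GL}) at $s=-t$,
$$\partial_tg+\partial_s\bar g=-iqg,\qquad g(t,-t)+\bar g(t,-t)=0 .$$
Let $\psi$ denote the numerator in (\ref{sol}). Using $M\phi=\phi'$ and integrating by parts,
$$\psi'-M\psi=2i\Im g(t,t)\,\phi(t)+\int_{-t}^t(\partial_tg+\partial_s\bar g)\phi\,ds=-iq\psi .$$
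The same computation with $M=0$ and $\phi=1$ shows that the denominator equals $\exp(-i\int_0^tq)$. By (\ref{psi}), it remains to prove $\psi^\top\psi=1$.

Put $f_0(s)=\Re w(0)^\top\phi(s)$ and $f_\pm(s)=\Im w(0)^\top\phi(\pm s)$. By (\ref{M}), the $s$-derivative of $\phi(s)^\top\phi(r)$ is minus the conjugate of its $r$-derivative. Hence
$$\phi(s)^\top\phi(r)=f_0(r-s)+if_+(r+s),$$
where $f_0$ is even and $f_0(0)=1$. The Laplace transforms are $\hat f_0=p\Re P$ and $\hat f_\pm=p\Im P\pm Z$. Thus $\hat f_0^2+\hat f_+\hat f_-=F$, and (\ref{k}) reads $\hat k=\hat f_+/(\hat f_0+\sqrt F)$. This gives, for convolutions on $[0,\infty)$,
\begin{equation}\label{quad}
f_+=2f_0*k+f_-*k*k .
\end{equation}

Consider the measure $\mu=\delta_t+g(t,s)\,ds$ on $[-t,t]$, and put
$$\Lambda(f)=\iint_{s+r>0}f(s+r)\,\mu(ds)\mu(dr).$$
Equation (\ref{GL}) says $g(t,s)=-i\int_{[-s,t]}k(s+r)\mu(dr)$. By Fubini's theorem,
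\begin{equation}\label{rule}
\int_{-t}^rf(r-s)g(t,s)\,ds=-i\int_{[-r,t]}(f*k)(r+s)\,\mu(ds).
\end{equation}
Applying (\ref{rule}) once, and then twice, we obtain
\begin{align*}
\iint f_0(r-s)\,\mu(ds)\mu(dr)&=1-2i\Lambda(f_0*k),\\
\iint_{s+r<0}f_-(-s-r)\,\mu(ds)\mu(dr)&=-\Lambda(f_-*k*k).
\end{align*}
Since $\psi=\int\phi\,d\mu$, it follows from (\ref{quad}) that
$$\psi^\top\psi=1+i\Lambda(f_+-2f_0*k-f_-*k*k)=1.$$
\end{proof}

Differentiating (\ref{psi}) gives the complex Neumann system
\begin{equation}\label{Neu}
\psi''=(E+V)\psi,\qquad\psi^\top\psi=1,\qquad V=-q^2-iq' .
\end{equation}
The classical argument \cite{Mo,Mu} now extends the quadratures of \cite{OD} to all finite $N$. We include it to cover degenerate data as well.

\begin{prop}
For $N<\infty$, every solution of (\ref{E}) is obtained by quadratures and Jacobi inversion on a hyperelliptic curve of genus at most $\lfloor(N-1)/2\rfloor$.
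\end{prop}
\begin{proof}
The matrix $E$ has $n\le\lceil N/2\rceil$ distinct eigenvalues. Multiplying $P$ by their polynomial gives a monic polynomial in $u$ of degree $n-1$. Remove its time-independent zeros and call the rest $U=\prod_{l=1}^m(u-u_l(t))$. By (\ref{PZ}),
$$F=\tfrac14P'^2-\tfrac12PP''+(u+V)P^2 .$$
Hence $f=\frac14U'^2-\frac12UU''+(u+V)U^2$ is a time-independent polynomial of degree $2m+1$.

Outside a discrete set of times, the $u_l$ are locally analytic and are not zeros of $f$. There $y_l=-U'(u_l)/2$ satisfies $y_l^2=f(u_l)\ne0$, so the $u_l$ are simple and $u_l'=2y_l/\prod_{i\ne l}(u_l-u_i)$. Therefore
$$\sum_{l=1}^m\frac{u_l^{j-1}du_l}{y_l}=2\delta_{jm}\,dt,\qquad j=1,\dots,m .$$
This is Jacobi inversion on $y^2=f(u)$. The coefficient of $u^{2m}$ in $f$ is $V-2\sum u_l$, which gives $V$.

For an eigenvalue $e$ of $E$, the equation $\xi''=(e+V)\xi$ has the solution $\sqrt{U(e)}\exp\int\sqrt{f(e)}/U(e)\,dt$. A second solution follows by a quadrature. This determines $\psi$ through (\ref{Neu}), and then $q$, $\theta$ and $z$.
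\end{proof}

\section{Long time behaviour of solutions for $N=\infty$}

Let $D$ be compact. If it has finite rank, every solution stays in a finite dimensional space. Otherwise let $\lambda_1>\lambda_2>\dots\to0$ be the positive eigenvalues of $|D|$, and let $\lambda_0=0$. Decompose $z=z_0+z_1+\cdots$ accordingly, and write $z_{>n}=\sum_{j>n}z_j$. Define
$$\overline m=\lim_{n\to\infty}\sup_t\|z_{>n}(t)\|^2,\qquad \underline m=\lim_{n\to\infty}\liminf_{t\to+\infty}\|z_{>n}(t)\|^2 .$$
Each $z_j(t)$ stays in a finite dimensional space; for $j=0$ this is the span of $z_0(0)$ and $\bar z_0(0)$. So an orbit is precompact if and only if $\overline m=0$. The number $\underline m$ is the part of $\|z\|^2$ which escapes irreversibly.

\begin{prop}\label{main}
If $a=0$ or $D$ has finite rank, every orbit of (\ref{E}) is precompact. If $a\ne0$ and $D$ has infinite rank, the following hold.
\begin{enumerate}[(i)]
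\item Every nonzero solution satisfies $\underline m<\frac12\|z\|^2$. For each $c<\frac12$ there is a solution with $\underline m>c\|z\|^2$.
\item If $\dim\ker D\ne1$, the initial data with precompact orbit form a residual subset of $\HH^{\mathbb C}$.
\item If $\dim\ker D=1$, the initial data with $\overline m\ge\|z_0(0)\|^2>0$ form a residual subset of $\HH^{\mathbb C}$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section. If $\gamma=0$, all $\|z_j\|$ are constant. If $\gamma\neq0$, we may work with $\psi$, since $\|z_j(t)\|=|\gamma|\,\|\psi_j(2|\gamma|^2t)\|$. Put
$$e_j=a^2-\lambda_j^2,\qquad\eta_j=\psi_j^\top\psi_j,\qquad r_j=-i\psi_j^\top M\psi_j .$$
Then $P=\sum\eta_j/(u-e_j)$, $Z=\sum r_j/(u-e_j)$, $\sum\eta_j=1$ and $\sum r_j=q$. Moreover
\begin{equation}\label{modes}
\eta_j'=2ir_j-2iq\eta_j,\qquad r_j'=2e_j\Im\eta_j,\qquad(\|\psi_j\|^2)'=2a\Im\eta_j .
\end{equation}
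The last equation settles the case $a=0$. Complex conjugation changes the sign of $a$, so from now on $a>0$.

At an isolated pole $e_j$, the double pole coefficient of $F$ is $e_j|\eta_j|^2-r_j^2$, and
\begin{equation}\label{res}
\operatorname{Res}_{e_j}F=|\eta_j|^2+2e_j\Re(\bar\eta_jP_*)-2r_jZ_* .
\end{equation}
Here $P_*,Z_*$ are the values at $e_j$ of the regular parts of $P,Z$. They are bounded in $t$ and satisfy $P_*'=2iZ_*-2iqP_*$.

For $j\ge1$ choose a unit vector $v_j$ with $Dv_j=i\lambda_jv_j$; then $v_j^\top v_j=0$. If $\lambda_j<a$, put $\kappa_j=\sqrt{e_j}$ and $d_j=(\sqrt{a-\lambda_j}\,v_j+\sqrt{a+\lambda_j}\,\bar v_j)/\sqrt{2a}$. Then
\begin{equation}\label{d}
\|d_j\|=1,\qquad d_j^\top d_j=\kappa_j/a,\qquad Md_j=i\kappa_jd_j .
\end{equation}
We also use the notation
$$z^\nu=\nu(\nu^2-D^2)^{-1/2}z\quad(\nu>0),\qquad G(\xi)=\|\xi\|^4-|\xi^\top\xi|^2\ge0 .$$
Note that $z^\nu\to z_0$ as $\nu\to0$. For $u=a^2+\nu^2$,
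\begin{equation}\label{nu}
\nu^2P=(\psi^\nu)^\top\psi^\nu,\qquad\nu^2Z=a\|\psi^\nu\|^2+O(\nu\|\psi\|^2),
\end{equation}
because $\|\nu^2D(\nu^2-D^2)^{-1}\|\le\nu/2$.

\begin{prop}\label{aux}
\begin{enumerate}[(i)]
\item For $\nu,\lambda_j\le a$, with constants depending only on $a$,
\begin{align*}
G(z^\nu(t))&=G(z^\nu(0))+O(\nu\|z\|^4),\\
G(z_j(t))&=G(z_j(0))+O(\lambda_j\|z\|^4).
\end{align*}
In particular $G(z_0)$ is constant, and $G(z^\nu(t))\to G(z_0)$ uniformly in $t$ as $\nu\to0$.
\item If $\xi\neq0$ and $\zeta$ lie in the complexifications of orthogonal real subspaces, then $G(\xi+\zeta)\ge G(\xi)(1+\|\zeta\|^2/\|\xi\|^2)$.
\item $F(u)\le\|\psi\|^2|P(u)|$ for $u>a^2$.
\item Let $\eta\neq0$ and $P$ be complex functions of $t$ with $\eta'=2i\kappa|\eta|-2iq\eta+\mathcal E$ and $P'=2iZ-2iqP$, where $\kappa,q,Z$ are real. Then $\omega=\eta/|\eta|$ satisfies
$$(\Im\bar\omega P)'=2\Re\omega\,\big(Z-\kappa\Re\bar\omega P\big)+O(|\mathcal E P/\eta|).$$
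\end{enumerate}
\end{prop}
\begin{proof}
(i) The function $G$ is homogeneous and invariant under phases and under $e^{tD}$, so it suffices to consider $\psi$. By (\ref{nu}), the constant $\nu^4F(a^2+\nu^2)$ equals $-a^2G(\psi^\nu)+O(\nu\|\psi\|^4)$. Similarly, for $j\geq1$ the constant $e_j|\eta_j|^2-r_j^2$ equals $-a^2G(\psi_j)+O(\lambda_j\|\psi\|^4)$. The statement for $z_0$ follows on letting $\nu\to0$.

(ii) The triangle inequality gives
$$G(\xi+\zeta)\ge G(\xi)+2\|\zeta\|^2(\|\xi\|^2-|\xi^\top\xi|),$$
and the last factor is at least $G(\xi)/(2\|\xi\|^2)$.

(iii) Let $u=a^2+\nu^2$ and $\xi=(\nu-D)^{-1}\psi$. After multiplication by a phase, $\xi=x+iy$ with $x\perp y$ and $\|x\|\ge\|y\|$. Then $|P|=\|x\|^2-\|y\|^2$ and $Z=a\|\xi\|^2+\beta$, where $\beta=2x^\top Dy$. So
$$F=\nu^2|P|^2-(2a\|x\|^2+\beta)(2a\|y\|^2+\beta).$$
If $y=0$, the product vanishes. Otherwise apply $-4AB\le(A-B)^2$ to $A=\|y\|^2(2a\|x\|^2+\beta)$ and $B=\|x\|^2(2a\|y\|^2+\beta)$. This bounds the second term of $F$ by
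$$\frac{\beta^2|P|^2}{4\|x\|^2\|y\|^2}\le\|Dx\|^2|P|.$$
Hence $F\le|P|(\nu^2\|\xi\|^2+\|D\xi\|^2)=|P|\,\|\psi\|^2$.

(iv) Use $(\arg\eta)'=2\kappa\Re\omega-2q+O(|\mathcal E/\eta|)$.
\end{proof}

\subsubsection*{1. Generic orbits: case $\dim\ker D\ne1$}

Suppose that $G(z_0)>0$. Apply Proposition \ref{aux}(ii) to $\xi=z_0$ and $\zeta=z^\nu-z_0$. By part (i), $\|z^\nu(t)-z_0(t)\|\to0$ uniformly in $t$. Since $\|z_{>n}\|^2\le2\|z^\nu-z_0\|^2$ for $\lambda_{n+1}\le\nu$, we obtain
\begin{equation}\label{rank2}
G(z_0)>0\ \Longrightarrow\ \overline m=0 .
\end{equation}
If $\dim\ker D\ge2$, the condition $G(z_0)>0$ is open and dense.

Now let $\ker D=0$. Fix $z^*\in\HH^{\mathbb C}$ and $\epsilon>0$. Consider data within distance $1/j$ of $z^*+\epsilon v_j$, and take $\nu=\sqrt{\lambda_j}$. As $j\to\infty$, both $z^\nu(0)$ and $z_j(0)$ equal $\epsilon v_j+o(1)$. So $G(z^\nu(t))$ and $G(z_j(t))$ tend to $\epsilon^4$, uniformly in $t$ and in these data. Proposition \ref{aux}(ii), applied to the $j$-th component of $z^\nu$ and the rest, gives
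$$G(z^\nu)\ge(1+\lambda_j)^{-2}\,G(z_j)\big(1+\|z_{>j}\|^2/\|z\|^2\big).$$
Thus $\sup_t\|z_{>j}(t)\|\to0$ uniformly in these data. So for each $\delta>0$ the set $\{\overline m<\delta\}$ has dense interior. This proves Proposition \ref{main}(ii).

\subsubsection*{2. Generic orbits: case $\dim\ker D=1$}

Here $\psi_0$ is a complex number. We show that an arbitrarily small perturbation can transfer it to an arbitrarily high mode.

{\it Step 1: a dense set of data.} Consider data with $\gamma\ne0$, $z_0\ne0$ and $z_{>J}=0$ for some $J$. Then $F$ is rational, with at most a simple pole at $a^2$, and $r_0=a|\eta_0|$. Adding $\epsilon v_j$ with $j>J$ leaves $\gamma$ and $P$ unchanged. It increases $Z_*$ at $a^2$ by $(a+\lambda_j)\epsilon^2/(|\gamma|\lambda_j)^2$. By (\ref{res}), the data that also satisfy $\operatorname{Res}_{a^2}F<0$ are dense.

These conditions are open in each finite dimensional space $\{z_{>J}=0\}$. There the flow (\ref{w}) preserves the norm, and its divergence is $4\Re w^\top Mw=0$. By Poincar\'e recurrence we may assume in addition that $w(T_n)\to w(0)$ for some $T_n\to\infty$. Fix such data.

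{\it Step 2: a growing solution.} The residue (\ref{res}) at $a^2$ is a nonzero constant and is $O(|\eta_0|)$. So $|\eta_0(t)|$ is bounded below. Hence $1/P$ is holomorphic on a disc about $a^2$, and bounded there uniformly in $t$. Passing to a subsequence, we may assume that the averages $\langle\cdot\rangle=\lim T_n^{-1}\int_0^{T_n}\cdot\;dt$ of $1/P$ and of the $\eta_j$ exist, the first locally uniformly in $u$. Put $\ell(u)=\langle1/P\rangle$.

For $u<a^2$ near $a^2$ we have $F(u)>0$. The function $\Im(1/P)=-Z'/(2Z^2+2F)$ is then the derivative of a bounded function, so $\ell(u)$ is real. Let $\sigma=\pm\sqrt{F(u)}$ and $h=(iZ+\sigma)/P$. By (\ref{PZ}) and (\ref{F}),
\begin{equation}\label{ric}
|h|^2=u,\qquad h-iq=\frac{P'}{2P}+\frac\sigma P,\qquad h'=u-h^2+2iqh .
\end{equation}
Differentiating in $u$ gives $(P\partial_uh)'=P-2\sigma\partial_uh$. Add these identities for the two signs of $\sigma$ and average in time. We obtain, as in \cite{JM},
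$$\langle P\rangle=2\sigma\,\partial_u(\sigma\ell).$$
The left side is a nonzero rational function, because $\sum\langle\eta_j\rangle=1$. So $\ell\not\equiv0$, and $\ell(e_j)\ne0$ for all large $j$.

Take such a $j>J$. Put $u=e_j$ and $\kappa=\kappa_j$, and choose the sign so that $\sigma\ell(u)>0$. Let $\varphi$ solve $\varphi'=i\kappa\bar\varphi-iq\varphi$, with $|\varphi(0)|=1$ and $i\kappa\bar\varphi/\varphi=h$ at $t=0$. The function $i\kappa\bar\varphi/\varphi$ solves the Riccati equation in (\ref{ric}), so it equals $h$ for all $t$. Therefore
$$(\log|\varphi|)'=\tfrac12(\log|P|)'+\sigma\Re(1/P),$$
and $|\varphi(T_n)|\to\infty$.

{\it Step 3: adding a mode.} We use a version of double commutation \cite{GTe}. In the space $\{z_{>J}=0\}$ define
$$Y=(E-u)^{-1}(\varphi M\psi-i\kappa\bar\varphi\psi).$$
For $L>0$ put $X=Y+Ld_j$. From (\ref{psi}), (\ref{d}) and the definition of $h$,
$$X'=\varphi\psi,\qquad MX=\bar\varphi\psi+i\kappa X,\qquad\psi^\top X=\psi^\top Y=\sigma\varphi .$$
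Thus $\tau=X^\top X$ satisfies $\tau'=2\sigma\varphi^2$. Since $X^\top MX$ is imaginary, $\kappa\Im\tau=\sigma|\varphi|^2\neq0$. Define
$$c=2\sigma\varphi/\tau,\qquad\tilde\psi=\psi-cX,\qquad\tilde q=q+2\Im(c\varphi).$$
Then $\tilde\psi^\top\tilde\psi=1$, and
$$c'-i\kappa\bar c=i\kappa\bar c\,\frac{\bar\tau-\tau}{\tau}-iqc-c^2\varphi=-i\tilde qc .$$
Consequently
$$\tilde\psi'-M\tilde\psi=-i\tilde q\psi-(c'-i\kappa\bar c)X=-i\tilde q\tilde\psi .$$
So $\tilde\psi$ solves (\ref{psi}). By (\ref{d}), $\tilde\psi(0)\to\psi(0)$ as $L\to\infty$.

{\it Step 4: conclusion.} We have $\|Y\|\ge|\sigma\varphi|/\|\psi\|$. So the choice $L=\|Y(T_n)\|$ gives $L\to\infty$ as $n\to\infty$. At time $T_n$ we then have $|\tau|\le2L^2$, whence
$$\|\tilde\psi_j\|=|c|L\ge|\psi^\top Y|/\|Y\| .$$
The part of $Y$ orthogonal to $\ker D$ is $O(|\varphi|)$, uniformly in $t$ and in large $j$. On the other hand $|\sigma|\to\infty$ as $j\to\infty$. Since $\ker D$ is a line, $|\psi^\top Y|/\|Y\|=|\psi_0|+o(1)$ uniformly in $t$. Finally $|\psi_0(T_n)|\to|\psi_0(0)|$.

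Choosing first $j$ and then $n$ large, we see that each of the open sets
$$\big\{z(0):\ \sup\nolimits_t\|z_{>l}(t)\|>\|z_0(0)\|-1/l\big\},\qquad l\geq1,$$
is dense. Their intersection with $\{z_0\ne0\}$ proves Proposition \ref{main}(iii).

\subsubsection*{3. Irreversible escape: the upper bound}

Put ${\cal N}=\|\psi\|^2$ and $\mu=\liminf_{t\to\infty}\|\psi_0(t)\|^2$, and let $\underline m$ refer to $\psi$. Suppose that $\underline m\ge{\cal N}/2$. By (\ref{rank2}), $G(\psi_0)=0$. So $G(\psi^\epsilon(t))\to0$ uniformly in $t$ as $\epsilon\to0$. By the definition of $\underline m$, for every $\epsilon>0$,
\begin{equation}\label{low}
\liminf_{t\to\infty}\|\psi^\epsilon(t)\|^2\ge\underline m+\mu .
\end{equation}

Let $\eta=(\psi^\epsilon)^\top\psi^\epsilon$. In the following estimates $o(1)$ refers to $\epsilon\to0$, uniformly for $t$ larger than some $t_\epsilon$. We have $|\eta|=\|\psi^\epsilon\|^2+o(1)\ge{\cal N}/2+o(1)$. Since $\sum\eta_j=1$,
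$$|1-\eta|\le{\cal N}-\|\psi^\epsilon\|^2\le|\eta|+o(1).$$
Squaring gives $\Re\eta\ge\frac12+o(1)$. So $\omega=\eta/|\eta|$ satisfies $\Re\omega\ge1/(3{\cal N})$ for small $\epsilon$. By (\ref{PZ}) and (\ref{nu}), $\eta'=2ia|\eta|-2iq\eta+o(1)$.

Fix a small $\nu>0$ and evaluate $P,Z$ at $u=a^2+\nu^2$. Proposition \ref{aux}(iv) gives
$$(\Im\bar\omega P)'\ge2\Re\omega\,(Z-a|P|)+o(1).$$
The function $\Im\bar\omega P$ is bounded in $t$. Letting $\epsilon\to0$, we conclude that $\liminf_{t\to\infty}(Z-a|P|)\le0$. By (\ref{nu}) and (\ref{low}), $Z>0$ for large $t$. Hence the constant $F=u|P|^2-Z^2$ satisfies $F\ge\nu^2\liminf_{t\to\infty}|P|^2$. Using (\ref{nu}) and (\ref{low}) again,
$$\liminf_{\nu\to0}\nu^2F(a^2+\nu^2)\ge(\underline m+\mu)^2 .$$

On the other hand, Proposition \ref{aux}(iii) bounds the left side by ${\cal N}\|\psi_0(t)\|^2$ for every $t$. So $(\underline m+\mu)^2\le{\cal N}\mu$. This is impossible when $\underline m\ge{\cal N}/2$, and the bound in Proposition \ref{main}(i) follows.

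\subsubsection*{4. Irreversible escape: optimal examples}

We construct infinitely many solitons on an elliptic background; compare the infinite soliton solutions of \cite{GKZ}. Pass to a subsequence of the modes, and renumber it, so that
$$\lambda_1<\kappa_1,\qquad a-\kappa_{j+1}\le(a-\kappa_j)/2 .$$
We may take $\kappa_1$ as close to $a$ as we wish. Define
$$\Phi_1(p)=\frac1{p-\kappa_1}\prod_{l\ge1}\frac{p-\kappa_{2l}}{p-\kappa_{2l+1}},\qquad
\Phi_2(p)=\frac1{p-a}\prod_{l\ge1}\frac{p-\kappa_{2l+1}}{p-\kappa_{2l}} .$$
The zeros and poles of the partial products interlace, so each $\Phi_i$ is the Cauchy transform of a probability measure. For $p>a$, the function $(p-a)\Phi_i$ is an infinite product of factors $(p-\kappa_{j+1})/(p-\kappa_j)\in(0,1)$. Each factor has limit at most $1/2$ as $p\downarrow a$. So neither measure has an atom at $a$, and
$$\Phi_1=\sum_{j\ \rm odd}\frac{\pi_j}{p-\kappa_j},\qquad\Phi_2=\sum_{l\ \rm even}\frac{\pi_l}{p-\kappa_l},$$
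with positive weights of total mass one in each sum.

Take $b>a$. The identity
$$\frac{p+b}{(p-\kappa_j)(p+\kappa_l)}=\frac1{\kappa_j+\kappa_l}\Big(\frac{b+\kappa_j}{p-\kappa_j}-\frac{b-\kappa_l}{p+\kappa_l}\Big)$$
shows that
$$\Phi(p):=-(p+b)\Phi_1(p)\Phi_2(-p)=\sum_{j\ \rm odd}\frac{c_j}{p-\kappa_j}-\sum_{l\ \rm even}\frac{c_l}{p+\kappa_l},$$
where $c_j>0$, $\sum c_j<\infty$ and $\sum(-1)^{j+1}c_j=1$. Choose the initial data
$$\psi(0)=\sum_{j\ \rm odd}\sqrt{ac_j/\kappa_j}\;d_j+i\sum_{l\ \rm even}\sqrt{ac_l/\kappa_l}\;d_l .$$
By (\ref{d}), $\psi_j(t)$ remains a nonzero multiple of $d_j$. Hence $r_j=\kappa_j|\eta_j|$ and $\|\psi_j\|^2=a|\eta_j|/\kappa_j$ for all $t$.

At $t=0$ we have $\eta_j=(-1)^{j+1}c_j$. So $P=\tilde P$ and $pP(p^2)+Z(p^2)=\Phi(p)$. Since $\Phi_1\Phi_2=1/((p-\kappa_1)(p-a))$,
\begin{equation}\label{ex}
F(p^2)=-\Phi(p)\Phi(-p)=\frac{p^2-b^2}{(p^2-\kappa_1^2)(p^2-a^2)},\qquad\|\psi\|^2=-a\Phi(0)=\frac b{\kappa_1}.
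\end{equation}

Let $j\ge2$ and $\omega=\eta_j/|\eta_j|$. By (\ref{ex}) the residue (\ref{res}) vanishes, that is,
$$Z_*-\kappa_j\Re\bar\omega P_*=|\eta_j|/(2\kappa_j).$$
Proposition \ref{aux}(iv) then gives $\kappa_j(\Im\bar\omega P_*)'=\Re\eta_j$. Next, $q=\sum\kappa_l|\eta_l|\ge\kappa_1\sum|\eta_l|\ge\kappa_1$. By (\ref{modes}) and $\sum\Im\eta_l=0$,
$$|q'|=2\Big|\sum\lambda_l^2\Im\eta_l\Big|\le2\lambda_1^2q/\kappa_1 .$$
Using (\ref{modes}) once more,
$$\Big(\kappa_j\Im\bar\omega P_*+\frac{\Im\eta_j}{2q}\Big)'=\frac1q\Big(r_j-\frac{q'}{2q}\Im\eta_j\Big)\ge\frac{\kappa_1^2-\lambda_1^2}{\kappa_1q}\,|\eta_j| .$$
The function being differentiated is bounded, and so is $q$. Hence $\eta_j\in L^1(\mathbb R)$. As $\eta_j$ is Lipschitz,
$$\psi_j(t)\to0\quad\text{as }t\to\pm\infty,\quad\text{for every }j\ge2 .$$
Nevertheless, at all times
$$\|\psi_{>1}\|^2\ge|1-\eta_1|\ge\frac{\kappa_1}a\big(\|\psi\|^2-\|\psi_{>1}\|^2\big)-1 .$$
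By (\ref{ex}) this says $\|\psi_{>1}\|^2\ge(b-a)/(a+\kappa_1)$. Therefore
$$\frac{\underline m}{\|\psi\|^2}\ge\frac{\kappa_1}{a+\kappa_1}\Big(1-\frac ab\Big).$$
The right side tends to $1/2$ as $\kappa_1\to a$ and $b\to\infty$. This completes the proof of Proposition \ref{main}.\hfill$\square$

\medskip
Proposition \ref{main} decides for which $a$ and $D$ all orbits, or generic orbits, are precompact. It does not give a necessary and sufficient condition for the precompactness of an individual orbit, and we leave that question open.

\end{document}
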